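\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{examples}{Examples}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\T{{T^{(2)}_n}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}

\title{The shortest path between two observables without specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\T$ be the length of the shortest path leading from an $n$-string chosen with an ergodic measure $\nu$ to an independent $n$-string chosen with an ergodic measure $\mu$. Abadi and Lambert proved that $\T/n\to1$ almost surely under positive entropy and a specification property. We replace both hypotheses by a necessary and sufficient condition. Positive entropy can be weakened to summability of the measures of cylinders, and this threshold is exact. No specification is needed when $\mu=\nu$ is weak Bernoulli. When $\nu$ is only strongly mixing, with exponential rate $c$, we prove that $\limsup\T/n\le1+(h+2d)/(2c)$, where $h$ is the entropy of $\mu$ and $d$ its relative entropy rate with respect to $\nu$. This bound is optimal for all values of $h$, $d$ and $c$. In particular, concentration fails for some exponentially mixing factors of independent processes. For $\mu=\nu$ we also remove the complete grammar hypothesis from the large deviation principle, and we extend the limit law to incomplete grammars.
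\end{abstract}

\begin{center}
{\bf Running head:} Shortest paths without specification.\\
{\bf Subject class:} 37A25, 37A50, 37B10, 60F10, 60F15, 60G10.
\end{center}

\tableofcontents

\section{Introduction: the shortest-path function}

Think of the $n$-strings produced by a stationary source as the nodes of a network, in which one step of the shift leads from a node to its neighbours. How far apart are two nodes picked at random? Abadi and Lambert \cite{AL} posed this question in the following setting.

Let $\chi$ be a finite or countable alphabet and let $\mu,\nu$ be stationary ergodic measures, which we regard as measures on $\chi^\Z$ with shift $\sigma$. The target $\bx$ has law $\mu$, the source $\by$ has law $\nu$, and $\P=\mu\times\nu$. We write $x_i^j=x_i\dots x_j$, and we identify a string with the cylinder it defines when placed at the origin. A string is \emph{admissible} if it has positive $\nu$-measure, and $\nu$ has \emph{complete grammar} if all strings are admissible. Throughout the paper, strings of positive $\mu$-measure are assumed to be admissible.\footnote{This is how we read the absolute continuity assumed in \cite{AL}. On the whole $\sigma$-algebra it would force $\mu=\nu$.} Logarithms are natural.

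\begin{definition}
The shortest-path function is
$$
\T(\bx,\by)=\inf\{k\ge1\ :\ \nu(y_0^{n-1}\cap\sigma^{-k}x_0^{n-1})>0\}.
$$
\end{definition}

It is almost surely finite, by ergodicity, and it is non-decreasing in $n$. The concentration theorem \cite[Theorem 3.1]{AL} states that $\T/n\to1$ almost surely under two hypotheses. The first is that $\mu$ has positive entropy. The second is the \emph{very weak specification property} (VWSP): any two admissible $n$-strings can be joined across a gap of length $g(n)=o(n)$. The purpose of this paper is to determine how far each of them can be relaxed, and what happens beyond that point.

We begin with the lower bound. We show that $\liminf\T/n$ is either zero or at least one, according to whether the past of $\by$ overlaps the future of $\bx$ in infinitely or finitely many ways. Positive entropy can then be replaced by $\sum_n\mu(x_0^{n-1})<\infty$, and no monotone non-summable bound on the measures of cylinders is enough (Theorem \ref{dich} and Proposition \ref{toeplitz}).

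Next we give a necessary and sufficient condition for concentration (Theorem \ref{conc}). Specification asks that all pairs of strings be joined by short gaps. It turns out that a set of pairs of realizations of positive probability suffices. This covers the case where $\mu=\nu$ is weak Bernoulli, with no condition on the rate, and the case where $\nu$ is a countable Markov chain.

Under weaker mixing a different behaviour appears. If $\nu$ is $\alpha$-mixing with exponential rate $c$, and $\mu$ has entropy $h>0$ and relative entropy rate $d$ with respect to $\nu$, then almost surely
\begin{equation}\label{main}
1\le\liminf_{n\to\infty}\frac{\T}{n}\le\limsup_{n\to\infty}\frac{\T}{n}\le1+\frac{h+2d}{2c}
\end{equation}
(Theorem \ref{mix}). Our main construction shows that the right-hand side is optimal for every $h$, $d$ and $c$ (Theorem \ref{opt}). Thus superexponential $\alpha$-mixing implies concentration, and no exponential rate does. The construction also gives, for each $\theta>0$, a factor $\mu=\nu$ of an independent process which has specification with gaps $\lfloor\theta n\rfloor+1$ and for which $\T/n\to1+\theta$ (Theorem \ref{constr}).

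Finally we turn to the large deviation principle and the limit law of \cite{AL}, both proved there under complete grammar. For large deviations this hypothesis is superfluous when $\mu=\nu$, but cannot be dropped when $\mu\ne\nu$. For the limit law it can be replaced by a condition which, given finite overlap, is necessary.

The closest earlier results, besides \cite{AL}, concern the shortest return of a set to itself. For cylinders \cite{STV,ACS} and for dynamical balls \cite{HY}, positive entropy gives the lower bound and specification gives the upper one. Non-uniform specification for hyperbolic measures was obtained in \cite{OT} by waiting for a visit to a good set, a device that we also use. Later work related to \cite{AL}, such as \cite{BLR,BC}, deals with longest common substrings and distances between orbits. We know of no earlier improvement of the concentration theorem.

There is also a parallel with the waiting time for $x_0^{n-1}$ in $\by$. Its growth is governed by the entropy for weak Bernoulli processes \cite{MS}, but not for all very weak Bernoulli ones \cite{Shi}. We find the same division for $\T$, although a counterexample now has to make short connections impossible and not merely unlikely. Strongly mixing processes that are not weak Bernoulli were constructed in \cite{Br86,BDS}, for other purposes.

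Section 2 treats the overlap and the lower bound. Section 3 contains the criterion for concentration and the proof of \eqref{main}, whose optimality is shown in Section 4. Sections 5 and 6 deal with large deviations and convergence in law.

\section{The overlap between two realizations}

A path of length less than $n$ exists only if the two strings overlap. The next quantity records all overlaps at once.

\begin{definition}
The overlap between $\bx$ and $\by$ is
$$
K(\bx,\by)=\sup\{k\ge0\ :\ y_{-k}^{-1}=x_0^{k-1}\}.
$$
\end{definition}

The probability that $y_{-k}^{-1}=x_0^{k-1}$ is the $k$-divergence of \cite{AL},
$$
\E_{\mu,\nu}(k)=\sum_{\omega\in\chi^k}\mu(\omega)\nu(\omega),
$$
which is non-increasing in $k$.

\begin{theorem}\label{dich}
Exactly one of the following holds.
\begin{itemize}
\item[(i)] Almost surely, $K<\infty$ and $\liminf\T/n\ge1$.
\item[(ii)] Almost surely, $K=\infty$ and $\liminf\T/n=0$.
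\end{itemize}
Alternative (i) holds if one of the series
$$
\sum_k\mu(x_0^{k-1}),\qquad\sum_k\nu(y_{-k}^{-1}),\qquad\sum_k\E_{\mu,\nu}(k)
$$
converges almost surely. In particular, it holds if $\mu$ or $\nu$ has positive entropy.
\end{theorem}

In case (i) we say that $(\mu,\nu)$ has \emph{finite overlap}. The proof uses a two-sided form of Tanny's zero--one law \cite{Tan} (see also \cite{OB}). We include the short argument.

\begin{lemma}\label{tanny}
Let $(L_k)_{k\in\Z}$ be stationary and ergodic, with values in $[0,\infty]$. Then either almost surely all $L_k$ are finite and $L_k/|k|\to0$ as $|k|\to\infty$, or almost surely
$\limsup_{k\to\infty}L_k/k=\limsup_{k\to\infty}L_{-k}/k=\infty$.
\end{lemma}

\begin{proof}
Both upper limits are invariant, hence constant. Suppose one is finite. Reversing time if necessary, $\limsup_{k\to\infty}L_k/k<C<\infty$. By recurrence all $L_k$ are then finite. Let $V_N$ be the set of integers lying in $[k-L_k/C,k]$ for some $k$ with $L_k\ge N$. Only finitely many of these intervals contain $0$, so the probability $p_N$ that $0\in V_N$ tends to zero. By the ergodic theorem, $V_N$ has density $p_N$.

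Let $0<\epsilon<C$ and suppose that $L_k\ge\epsilon|k|$ for infinitely many $k\in\Z$. For all such $k$ with $|k|$ large, $V_N$ contains at least $\epsilon|k|/C$ integers of $[-2|k|,2|k|]$. Hence $p_N\ge\epsilon/(4C)$ for every $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Fix $\bx$ and apply the lemma, under $\nu$, to
$$
L_k=\sup\{m\ge0\ :\ y_k^{k+m-1}=x_0^{m-1}\}.
$$
Note that $y_{-k}^{-1}=x_0^{k-1}$ means $L_{-k}\ge k$. In the first case of the lemma we get $K<\infty$. Moreover $\T=k\le(1-\epsilon)n$ implies $L_k\ge\epsilon n$, while $\max_{1\le k\le n}L_k=o(n)$. So $\liminf\T/n\ge1$. In the second case $K=\infty$. The strings of $\by$ are almost surely admissible, so $\T\le k$ whenever $k\ge1$ and $n\le L_k$. Hence $\liminf\T/n=0$.

Since $\T(\sigma\bx,\by)\le T^{(2)}_{n+1}(\bx,\by)+1$, the set of $\bx$ for which the second case occurs is mapped into itself by $\sigma$. Its $\mu$-measure is therefore $0$ or $1$, which proves the dichotomy.

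Under $\mu$, the ratio $\nu(x_0^{k-1})/\mu(x_0^{k-1})$ is a non-negative supermartingale, so it is almost surely bounded. If the first series converges, so does $\sum_k\nu(x_0^{k-1})$, and the Borel--Cantelli lemma with $\bx$ fixed gives $K<\infty$. The second series is handled symmetrically, with $\by$ fixed, and the third by Borel--Cantelli under $\P$. Finally, a measure of positive entropy keeps positive entropy under some finite grouping of the alphabet. The Shannon--McMillan--Breiman theorem for this grouping, applied to $\sigma$ or $\sigma^{-1}$, shows that the terms of the corresponding series decay exponentially.
\end{proof}

The summability condition cannot be improved. For example, $\varphi(n)=1/(n\log(n+2))$ is allowed below, with a finite alphabet.

\begin{proposition}\label{toeplitz}
Let $\varphi$ be positive and non-increasing, with $\sum_n\varphi(n)=\infty$. There is an ergodic measure $\mu$ such that $\mu(\omega)\le\varphi(n)$ for all $\omega\in\chi^n$, $n\ge4$, and such that (ii) holds for $\nu=\mu$. The alphabet is finite if $\inf_n\varphi(2n)/\varphi(n)>0$.
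\end{proposition}

\begin{proof}
Put $N_{-1}=0$. For $j\ge0$ let $N_j$ be the least integer such that $N_j\ge j+1$ and $2^{-N_j}\le\varphi(2^{j+3})$. This sequence is non-decreasing, and $\sum_j2^{j-N_j}=\infty$ by Cauchy condensation. Under the last hypothesis its increments are bounded.

For a $2$-adic integer $z$ of valuation $j$, let $f(z)$ consist of the parity of $j$ and the string of binary digits of $z$ with indices in $[N_{j-1},N_j)$. Let $\mu$ be the law of the Toeplitz sequence $x_i=f(z+i)$, with $z$ Haar distributed. It is a factor of the odometer, so it is ergodic.

We claim that the first $2^{j+2}$ symbols determine $z$ modulo $2^{N_j}$. Let $0\le q\le j$ and suppose that $z$ is known modulo $2^{N_{q-1}}$, hence modulo $2^q$. We can then locate four successive indices $i$ with $2^q\mid z+i$. Two alternate ones give valuation $q$, and one of the other two gives valuation $q+1$. The parities thus identify an index $i$ of valuation $q$, and $x_i$ gives $z+i$ modulo $2^{N_q}$. This proves the claim. For $2^{j+2}\le n<2^{j+3}$ and $\omega\in\chi^n$ we obtain $\mu(\omega)\le2^{-N_j}\le\varphi(n)$.

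Now let $\bx,\by$ come from independent points $z,z'$. Then $z-z'$ is Haar distributed and independent of $z$. Let $k_j\in[0,2^{N_j})$ be its residue modulo $2^{N_j}$. For $j\ge1$, let $E_j$ be the event that $2^{j-1}\le k_j<2^j$ and that digit $j$ of $z$ is zero. It has probability $2^{j-2-N_j}$. For $j<j'$, the events $E_j$ and $E_{j'}$ are disjoint if $j'\le N_j$ and independent otherwise. By the Borel--Cantelli lemma for pairwise non-positively correlated events, infinitely many $E_j$ occur almost surely.

Suppose $E_j$ occurs and $j$ exceeds the valuation of $z$. For $0\le i<2^j$ the number $z+i$ has valuation at most $j$ and is congruent to $z'+k_j+i$ modulo $2^{N_j}$. Hence $x_i=y_{k_j+i}$, and so $L_{k_j}\ge2^j>k_j\ge2^{j-1}$. Thus $L_k/k$ does not tend to zero, and (ii) holds.
\end{proof}

\section{Concentration}

We now look at the upper bound. The idea is to fix the end of the source string instead of its beginning, so that the length of the gap becomes monotone in $n$.

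\begin{definition}
The gap function is $D_n(\bx,\by)=\T(\bx,\sigma^{-n}\by)-n$.
\end{definition}

In words, $D_n$ is the least integer $g>-n$ such that $\nu$ gives positive probability to seeing $y_{-n}^{-1}$ from site $-n$ on and $x_0^{n-1}$ from site $g$ on. By stationarity, $D_n$ has the law of $\T-n$.

\begin{theorem}\label{conc}
\leavevmode
\begin{itemize}
\item[(a)] If $(\mu,\nu)$ has finite overlap, there is a constant $\Theta\in[0,\infty]$ such that almost surely
$$
\limsup_{n\to\infty}\frac{D_n}{n}=\Theta\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\T}{n}=1+\Theta.
$$
\item[(b)] For any pair $(\mu,\nu)$, we have $\T/n\to1$ almost surely if and only if
$$
\P\big(K<\infty\ \text{ and }\ D_n=o(n)\big)>0.
$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $(\mu,\nu)$ has finite overlap and that
\begin{equation}\label{acc}
\limsup_{n\to\infty}\P(\T\le n+g)>0\quad\text{for some integer }g.
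\end{equation}
Then $\T/n\to1$ almost surely.
\end{corollary}

\begin{examples}\label{ex}
Assume finite overlap, for instance positive entropy of one of the measures. Concentration holds in each of the following cases.
\begin{itemize}
\item[(a)] The measure $\nu$ has the VWSP. Then $-K\le D_n\le g(n)$, and we recover the theorem of \cite{AL}.
\item[(b)] We have $\mu=\nu$ and $\beta(g)<1$ for some $g$, where
$$
\beta(g)=\sup_n\frac12\sum_{\xi,\omega\in\chi^n}\big|\nu(\xi\cap\sigma^{-(n+g)}\omega)-\nu(\xi)\nu(\omega)\big|.
$$
The pairs that cannot be joined across a gap $g$ form a null set for the joint law, so $\P(\T>n+g)\le\beta(g)$. This includes the weak Bernoulli measures, defined by $\beta(g)\to0$.
\item[(c)] There are $g$ and $C$ such that $\nu(\xi\cap\sigma^{-(n+g)}\omega)\le C\nu(\xi)\nu(\omega)$ for all $n$ and all $\xi,\omega\in\chi^n$. Summing over the $\xi$ that can be joined to a given admissible $\omega$ across a gap $g$, we see that they have measure at least $1/C$. So \eqref{acc} holds whatever $\mu$ is.
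\item[(d)] There is a synchronizing string $\omega$ with $\mu(\omega)>0$. This means that $\xi\omega\zeta$ is admissible whenever $\xi\omega$ and $\omega\zeta$ are. Then $\P(\T\le n)\ge\mu(\omega)\nu(\omega)$ for large $n$. For a Markov measure $\nu$ every letter is synchronizing. This covers the House of Cards chain, which is given in \cite{AL} as an example without the VWSP.
\end{itemize}
\end{examples}

The proof of the theorem needs two observations.

\begin{lemma}\label{mono}
\leavevmode
\begin{itemize}
\item[(a)] We have $D_n\ge-K$, and $D_n\le D_{n+1}$ for $n>K$. Moreover
$$
D_n(\sigma\bx,\by)\le D_{n+1}(\bx,\by)+1,\qquad D_n(\bx,\by)\le D_{n+1}(\bx,\sigma\by)+1.
$$
\item[(b)] A measurable function $\Phi$ with values in $[-\infty,\infty]$ such that $\Phi(\sigma\bx,\by)\le\Phi(\bx,\by)\le\Phi(\bx,\sigma\by)$ almost surely is almost surely constant.
\end{itemize}
\end{lemma}

\begin{proof}
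If $D_n=-k<0$ then $y_{-k}^{-1}=x_0^{k-1}$, so $k\le K$. Consider the two $(n+1)$-strings joined with gap $D_{n+1}$. Deleting $y_{-n-1}$ and $x_n$ leaves the two $n$-strings joined with the same gap, and this gap exceeds $-n$ when $n>K$. Deleting $y_{-n-1}$ and $x_0$ instead gives the first displayed inequality. The second is $\T\le T^{(2)}_{n+1}$ at the point $(\bx,\sigma^{-n}\by)$.

In (b) the three variables have the same law, so they are almost surely equal. Now use the ergodicity of $\mu$, that of $\nu$, and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
By Lemma \ref{mono}, $\limsup D_n/n$ is almost surely a constant $\Theta\ge0$. We use the following consequence of the ergodic theorem. If $\nu(E)>0$, then for almost every $\by$ the first $m\ge n$ with $\sigma^m\by\in E$ satisfies $m/n\to1$. The same holds with $\sigma^{-m}$.

Let $a>\Theta$. For almost every $\bx$ there is $N$ such that
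$$
E=\{\by\ :\ D_m(\bx,\by)\le am\text{ for all }m\ge N\}
$$
has positive measure. If $n\ge N$ and $m\ge n$ is the first time with $\sigma^m\by\in E$, then
$$
\T(\bx,\by)\le T^{(2)}_m(\bx,\by)=m+D_m(\bx,\sigma^m\by)\le(1+a)m.
$$
Hence $\limsup\T/n\le1+\Theta$ almost surely.

Conversely, suppose that $\limsup\T/n<1+a$ with positive probability. For a set of $\bx$ of positive measure there is $N$ such that
$$
E'=\{\by\ :\ T^{(2)}_m(\bx,\by)\le(1+a)m\text{ for all }m\ge N\}
$$
has positive measure. If $n>\max\{N,K\}$ and $m\ge n$ is the first time with $\sigma^{-m}\by\in E'$, then $D_n\le D_m\le am$. So $\Theta\le a$, which proves (a). Item (b) follows from (a) and Theorem \ref{dich}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{mono}, $D_n$ converges almost surely to some $D_\infty\in\Z\cup\{+\infty\}$. Then $\P(D_\infty\le g)=\lim_n\P(\T\le n+g)>0$, and Theorem \ref{conc}(b) applies.
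\end{proof}

We pass to strong mixing. Let $\alpha_\nu(g)$ be the supremum of $|\nu(A\cap B)-\nu(A)\nu(B)|$ over events $A$ depending on the sites in $(-\infty,0)$ and $B$ depending on the sites in $[g,\infty)$. Let $h(\mu)$ be the entropy of $\mu$, and put
$$
c(\nu)=\liminf_{g\to\infty}-\frac1g\log\alpha_\nu(g),\qquad
d(\mu,\nu)=\operatorname*{ess\,sup}_{\bx\sim\mu}\ \limsup_{n\to\infty}\frac1n\log\frac{\mu(x_0^{n-1})}{\nu(x_0^{n-1})}.
$$
Thus $d(\mu,\nu)\ge0$ is an upper relative entropy rate, and it vanishes when $\mu=\nu$.

\begin{theorem}\label{mix}
Suppose that $x_0$ has finite Shannon entropy under $\mu$, that $d(\mu,\nu)<\infty$, and that $c(\nu)>0$. Then almost surely
$$
\limsup_{n\to\infty}\frac{\T}{n}\le1+\frac{h(\mu)+2d(\mu,\nu)}{2c(\nu)}.
$$
In particular, finite overlap and $c(\nu)=\infty$ give $\T/n\to1$ almost surely.
\end{theorem}

\begin{proof}
Write $h,d,c$ for the three quantities. Take $a>(h+2d)/(2c)$, $g=\lceil an\rceil$ and $\epsilon>0$. Let
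$$
W_n=\{\omega\in\chi^n\ :\ e^{-n(h+\epsilon)}\le\mu(\omega)\le e^{n(d+\epsilon)}\nu(\omega)\}.
$$
Then $|W_n|\le e^{n(h+\epsilon)}$. By the Shannon--McMillan--Breiman theorem and the definition of $d$, almost surely $x_0^{n-1}\in W_n$ for all large $n$.

For $\xi,\omega\in\chi^n$ put $\Gamma(\xi,\omega)=\nu(\xi\cap\sigma^{-(n+g)}\omega)-\nu(\xi)\nu(\omega)$. If $\xi$ cannot be joined to $\omega$ across a gap $g$, then $|\Gamma(\xi,\omega)|=\nu(\xi)\nu(\omega)$. Therefore
\begin{equation}\label{bad}
\P(\T>n+g,\ x_0^{n-1}\in W_n)\le e^{n(d+\epsilon)}\sum_{\xi\in\chi^n}\sum_{\omega\in W_n}|\Gamma(\xi,\omega)|.
\end{equation}
We bound the sum with random signs, as in Bradley's comparison of the coefficients $\alpha$ and $\beta$ \cite{Br83}. Let $(\varepsilon_\omega)$ be independent uniform signs. By the Cauchy--Schwarz and Khinchin inequalities,
$$
\sum_\xi\sum_{\omega\in W_n}|\Gamma(\xi,\omega)|\le\sqrt{3|W_n|}\ \mathbf E_\varepsilon\sum_\xi\Big|\sum_{\omega\in W_n}\varepsilon_\omega\Gamma(\xi,\omega)\Big|.
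$$
For fixed signs, the last sum over $\xi$ is the covariance of two functions with values in $\{0,\pm1\}$, separated by a gap $g$. It is thus at most $4\alpha_\nu(g)$. So \eqref{bad} is at most $4\sqrt3\,e^{n(d+h/2+3\epsilon/2)}\alpha_\nu(\lceil an\rceil)$, which is summable for small $\epsilon$. The Borel--Cantelli lemma gives $\limsup\T/n\le1+a$.
\end{proof}

\section{Optimality of the mixing bound}

In this section we show that Theorem \ref{mix} cannot be improved for any value of the parameters, even for the lower limit.

\begin{theorem}\label{opt}
Let $h_0,c_0,\epsilon>0$ and $d_0\ge0$ be real numbers. There are ergodic measures $\mu,\nu$ over a finite alphabet with $0<h(\mu)\le h_0$, $d(\mu,\nu)\le d_0$ and $c(\nu)\ge c_0$, such that almost surely
$$
\liminf_{n\to\infty}\frac{\T}{n}\ge1+\frac{h_0+2d_0}{2c_0}-\epsilon.
$$
If $d_0=0$, one can take $\mu=\nu$.
\end{theorem}

This determines the supremum; we do not claim that it is attained. The theorem will follow, by a change of time, from the next one. Recall that $\rho(g)$ is the maximal correlation between a function of the sites in $(-\infty,0)$ and a function of the sites in $[g,\infty)$.

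\begin{theorem}\label{constr}
For every $\theta>0$ there is $C=C(\theta)$ with the following property. For every integer $m\ge C$ and every real $d\ge0$ there are measures $\mu,\nu$ over a finite alphabet, both factors of i.i.d.\ processes and equal if $d=0$, such that:
\begin{itemize}
\item[(a)] $m\log2\le h(\mu)\le m\log2+C$, and $\mu(\omega)=e^{dn}\nu(\omega)$ for all $\omega\in\chi^n$ with $\mu(\omega)>0$;
\item[(b)] $2\theta\,c(\nu)\ge h(\mu)+2d-C$, and the coefficient $\rho(g)$ of $\nu$ decays exponentially;
\item[(c)] any two admissible $n$-strings can be joined across a gap $\lfloor\theta n\rfloor+1$;
\item[(d)] $\T/n\to1+\theta$ almost surely.
\end{itemize}
\end{theorem}

Finite-alphabet factors of i.i.d.\ processes are very weak Bernoulli \cite{ShiB}. So Example \ref{ex}(b) does not extend from weak to very weak Bernoulli measures.

We start from an independent process and impose sparse parity checks at all scales. A check relates two blocks of length $n$ separated by a hole of length about $\theta n$. Two independent strings placed too close together violate some check. On the other hand, each check contains a bilinear form of high rank, so it is almost uncorrelated with any product of a function of the past and a function of the future.

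\subsection*{The construction}

All intervals below are intervals of integers. A \emph{marker} is a string $0\omega3$, where $\omega$ is a string over $\{1,2\}$. Two different occurrences of markers in a sequence $r\in\{0,1,2,3\}^\Z$ are disjoint. For $j\ge2$ put
$$
q_j=\lfloor\log_2j\rfloor+4,\qquad n_j=j^{10}.
$$
There are $2^{q-2}$ markers of length $q$. So we can assign four markers of length $q_j$ to each $j$, without using any marker twice.

A \emph{check} is a pair $\gamma=(i,j)$ with $i\in\Z$ and $j\ge2$. Its left and right \emph{arms} are
$$
I_\gamma=[i,i+n_j),\qquad J_\gamma=I_\gamma+n_j+\lfloor\theta n_j\rfloor,
$$
and its \emph{hole} is the interval between them. Let $M_\gamma$ be the union of four intervals: the first $q_j$ and the last $q_j$ sites of each arm. The check is \emph{marked} in $r$ if these intervals carry the four markers of $j$, in order. An occurrence of a marker belongs to at most one marked check. Hence \emph{the sets $M_\gamma$ of the marked checks are pairwise disjoint}. A finite set of checks is \emph{compatible} if all its members are marked in one and the same $r$.

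Two lemmas supply the coefficients of the checks.

\begin{lemma}\label{tags}
Let $b=\lceil1/\theta\rceil+2$. There are $a_0,a_1,\dots\in\F_2^b$ such that, for every $g\ge1$ and every non-empty $P\subset[1,g/\theta]$, we have $\sum_{p\in P}a_{p+k}\ne0$ for some $0\le k<g$.
\end{lemma}

\begin{proof}
Choose the $a_p$ independently and uniformly. For given $g$ and $P$ the $g$ sums are independent and uniform, since the $k$-th one is the first to involve $a_{\max P+k}$. The probability of a failure is at most $\sum_{g\ge1}2^{g/\theta-bg}<1$.
\end{proof}

Suppose that an $m\times m$ matrix $B_j(k,l)$ over $\F_2$ is given for each $j$ and each $(k,l)\in I_{(0,j)}\times J_{(0,j)}$. For $\gamma=(i,j)$, put $B_\gamma(k,l)=B_j(k-i,l-i)$ on $I_\gamma\times J_\gamma$ and $B_\gamma(k,l)=0$ elsewhere. For a finite set $A$ of checks, let $B_A=\sum_{\gamma\in A}B_\gamma$. We view it as a matrix over $\F_2$ made of $m\times m$ blocks.

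\begin{lemma}\label{rank}
There is an integer $\kappa=\kappa(\theta)$ such that, for every $m\ge\kappa$, the blocks $B_j(k,l)$ can be chosen with the following property. Let $A$ be compatible, $\gamma=(i,j)\in A$ and $1\le\ell\le n_j$. Then the restrictions of $B_A$ to
$$
(\text{first $\ell$ sites of }I_\gamma)\times J_\gamma\qquad\text{and}\qquad I_\gamma\times(\text{last $\ell$ sites of }J_\gamma)
$$
both have rank at least $(m-\kappa)\ell$.
\end{lemma}

\begin{proof}
Choose all blocks independently and uniformly. By translation we may take $\gamma=(0,j)$. Write $n=n_j$.

Every $(k,l)\in I_\gamma\times J_\gamma$ satisfies $\theta n<l-k<(2+\theta)n$. So if the rectangle of a check $(i',j')$ meets that of $\gamma$, then $n_{j'}<(2+\theta)n/\theta$. All such checks lie in one interval of at most $C_1n$ sites, where $C_1$ depends only on $\theta$. Those which belong to $A$ are determined by the values of $r$ on this interval and by the set of their left ends. Thus at most $8^{C_1n}$ families $A$ need to be considered for $\gamma$.

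Fix one of them, fix $\ell$, and consider the first rectangle. Each block $B_A(k,l)$ in it is a non-empty sum of distinct random blocks, all with index difference $l-k$. So it is uniform, and independent of the random blocks with other index differences. Let $w=(w_k)$, with $w_k\in\F_2^m$, be a non-zero vector indexed by the rows, and let $k_0$ be the first index with $w_{k_0}\ne0$. Given the random blocks with index difference less than $l-k_0$, the vector $\sum_kw_k^{\top}B_A(k,l)$ is uniform in $\F_2^m$, while the corresponding vectors for smaller $l$ are determined. Hence $w$ annihilates the restricted matrix with probability $2^{-mn}$.

The expected number of such annihilating vectors is at most $2^{m\ell-mn}$. If the rank is less than $(m-\kappa)\ell$, there are at least $2^{\kappa\ell}$ of them. By Markov's inequality this has probability at most
$$
2^{-m(n-\ell)-\kappa\ell}\le2^{-\kappa n}.
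$$
The second rectangle is treated in the same way, with a vector indexed by the columns, its last non-zero component, and the rows taken in decreasing order. The total probability of a failure is at most $\sum_j2n_j8^{C_1n_j}2^{-\kappa n_j}$, which is less than one for $\kappa$ large.
\end{proof}

Fix coefficients as in the two lemmas. The symbol at site $k$ is
$$
z_k=(r_k,v_k,u_k,t_k,t'_k,s_k)\in\{0,1,2,3\}\times\{0,1\}\times\F_2\times\F_2^b\times\F_2^b\times\F_2^m.
$$
Let $\lambda$ be the measure under which all these variables are independent, $v_k=0$ has probability $e^{-d}$, and the other variables are uniform. Let $\lambda_0$ be the same measure with $v\equiv0$. A check $\gamma$ is \emph{active} if it is marked in $r$ and $v$ vanishes on $J_\gamma$. Its value, in $\F_2$, is
$$
F_\gamma=\sum_{k\in M_\gamma}u_k+\sum_{k\in I_\gamma}a_{k-\min I_\gamma}\cdot t_k+\sum_{k\in J_\gamma}a_{\max J_\gamma-k}\cdot t'_k+\sum_{k,l}s_k^{\top}B_\gamma(k,l)s_l.
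$$
Given $\bz$, replace $u_i$ by $u_i+F_\gamma(\bz)$ for every active check $\gamma=(i,j)$. The active checks remain the same. Since their sets $M_\gamma$ are disjoint, they all have value zero afterwards. This map commutes with the shift. We define $\nu$ and $\mu$ as the images of $\lambda$ and $\lambda_0$ under it.

Put $e_\gamma=(-1)^{F_\gamma}$ if $\gamma$ is active, and $e_\gamma=0$ otherwise.

\begin{lemma}\label{dens}
If $f$ depends only on a finite set of sites $\Lambda$, then
$$
\int f\,d\nu=\int f\prod_{\gamma\,:\,M_\gamma\subset\Lambda}(1+e_\gamma)\,d\lambda.
$$
The same holds for $\mu$ and $\lambda_0$.
\end{lemma}

\begin{proof}
Condition on all variables except $u$; their law is not changed by the map. Under $\nu$, the vectors $(u_k)_{k\in M_\gamma}$ with $\gamma$ active and the remaining bits $u_k$ are then independent, and the remaining bits are uniform. Each vector is uniform subject to a prescribed sum, so it has density $1+e_\gamma$ with respect to the uniform law. Any proper part of it is uniform.
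\end{proof}

When $\Lambda$ is an interval, the product in the lemma depends only on the sites of $\Lambda$. It is then the density of the marginal of $\nu$ on $\Lambda$.

\begin{proof}[Proof of Theorem \ref{constr}]
The last remark gives $\mu(\omega)=e^{dn}\nu(\omega)$ for $n$-strings with $v\equiv0$. Under $\mu$ the sequence $s$ is i.i.d.\ uniform and at most $2^{m+2b+3}$ symbols occur. This proves (a).

\medskip\noindent
\emph{Step 1: expansion of a covariance.}
Let $g,N\ge1$, and let $f$ and $f'$ depend on $\Lambda^-=[-N,0)$ and $\Lambda^+=[g,g+N)$ respectively. Call $\gamma$ \emph{crossing} if $M_\gamma$ is contained in $\Lambda^-\cup\Lambda^+$ and meets both sets. The gap $[0,g)$ then lies between two consecutive marker intervals of $\gamma=(i,j)$. Define the \emph{depth} of $\gamma$ by
$$
\ell(\gamma)=\begin{cases}
|I_\gamma\cap\Lambda^-|=-\min I_\gamma&\text{if the gap lies in the left arm},\\
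n_j&\text{if the gap lies in the hole},\\
|J_\gamma\cap\Lambda^+|=\max J_\gamma-g+1&\text{if the gap lies in the right arm}.
\end{cases}
$$
We always have $1\le\ell(\gamma)\le\min\{n_j,N\}$, and in the second case $\ell(\gamma)\ge g/\theta$. For a non-empty set $A$ of crossing checks, let $\ell(A)$ be the largest depth of a member and let $F_A=\sum_{\gamma\in A}F_\gamma$.

Let $\tilde\nu$ be the product of the marginals of $\nu$ on $\Lambda^-$, of $\lambda$ on $[0,g)$, and of $\nu$ on $\Lambda^+$. Apply Lemma \ref{dens} to $\Lambda^-\cup\Lambda^+$ and expand the product over the crossing checks. This gives
\begin{equation}\label{cov}
\operatorname{Cov}_\nu(f,f')=\sum_{A\ne\emptyset}\int ff'\,\mathbf 1_{\{A\text{ active}\}}\,(-1)^{F_A}\,d\tilde\nu,
\end{equation}
where $A$ runs over the compatible sets of crossing checks.

\medskip\noindent
\emph{Step 2: the terms with $\ell(A)<g/\theta$ vanish.}
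For each member of such an $A$, the gap lies in an arm. Suppose that for some members it lies in the left arm. Their depths are distinct and form a non-empty set $P\subset[1,g/\theta]$. The left arms of the other members lie in $\Lambda^-$. So for $0\le k<g$ the coefficient of $t_k$ in $F_A$ is $\sum_{p\in P}a_{p+k}$. By Lemma \ref{tags} it is non-zero for some $k$, and integration over $t_k$ gives zero.

Otherwise the gap lies in the right arm of every member. With $P$ the set of depths, the coefficient of $t'_{g-1-k}$ is $\sum_{p\in P}a_{p+k}$, and we conclude in the same way.

If $g>\theta N$, all terms of \eqref{cov} are of this kind. Then $\Lambda^-$ and $\Lambda^+$ are independent under $\nu$, which proves (c).

\medskip\noindent
\emph{Step 3: the other terms are small.}
We use Lindsey's lemma (see \cite{CG}). If $S,S'$ are independent uniform vectors over $\F_2$ and $B$ is a matrix, then
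\begin{equation}\label{lindsey}
\big|\mathbf E\,\phi(S)\phi'(S')(-1)^{S^{\top}BS'}\big|\le2^{-\operatorname{rank}(B)/2}\|\phi\|_2\|\phi'\|_2
\end{equation}
for all real functions $\phi,\phi'$. After a change of bases, this is the orthogonality of the rows of a Hadamard matrix.

Let $\mathcal G$ be generated by $r$, $v$ and all symbols in the gap. Under $\tilde\nu$ and given $\mathcal G$, the configurations on $\Lambda^-$ and $\Lambda^+$ are independent, and their components $s^-,s^+$ are uniform. Moreover $F_A$ is the sum of a function of $\Lambda^-$, a function of $\Lambda^+$, and the bilinear form in $(s^-,s^+)$ given by $B_A$ on $\Lambda^-\times\Lambda^+$. By Lemma \ref{rank}, applied to a deepest member of $A$, this form has rank at least $(m-\kappa)\ell(A)$.

Absorb the two one-sided signs into $f$ and $f'$, average over the variables other than $s^\pm$, and apply \eqref{lindsey}. With $\Psi=\big(\mathbf E[f^2|\mathcal G]\,\mathbf E[f'^2|\mathcal G]\big)^{1/2}$, we obtain
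\begin{equation}\label{cov2}
|\operatorname{Cov}_\nu(f,f')|\le\sum_{\ell\ge g/\theta}2^{-(m-\kappa)\ell/2}\int\Psi\,Z_\ell\,d\tilde\nu,
\end{equation}
where $Z_\ell$ is the number of sets $A$ of active crossing checks with $\ell(A)=\ell$.

A crossing check of depth at most $\ell$ has its left end in $[-(1+\theta)\ell,0)$ or its right end in $[g,g+\ell)$. Given $r$, a marked check is determined by either end. So at most $2^{(2+\theta)\ell}$ sets $A$ of depth $\ell$ are marked in $r$. Given $r$, each of them is active with probability at most $e^{-d\ell}$, since its deepest member has a right arm of length at least $\ell$. Thus
$$
Z_\ell\le2^{(2+\theta)\ell},\qquad\int Z_\ell\,d\tilde\nu\le2^{(2+\theta)\ell}e^{-d\ell}.
$$
Let $m>\kappa+4+2\theta$. Since $\int\Psi\,d\tilde\nu\le\|f\|_2\|f'\|_2$, the first bound and \eqref{cov2} show that $\rho(g)$ decays exponentially; note that the estimates do not depend on $N$. For indicator functions $\Psi\le1$, and the second bound gives
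$$
2\theta\,c(\nu)\ge2d+(m-\kappa-4-2\theta)\log2.
$$
Together with (a), this proves (b) for a suitable $C(\theta)$.

\medskip\noindent
\emph{Step 4: short paths do not exist.}
Fix $0<\theta'<\theta$. For large $k$ put $n=\lceil k/(1+\theta')\rceil$ and $g=k-n$, so that $g/n\to\theta'$. Let $E_k$ be the event that $\nu(y_0^{n-1}\cap\sigma^{-k}x_0^{n-1})>0$. We show that $\sum_k\P(E_k)<\infty$.

Place $y_0^{n-1}$ on $\Lambda^-=[-n,0)$ and $x_0^{n-1}$ on $\Lambda^+=[g,g+n)$. Choose $\tau$ with
$$
\frac{\theta'}{\theta}<\tau<\frac{2+\theta'}{2+\theta}.
$$
As $n_{j+1}/n_j\to1$, we can choose $j=j(k)$ with $n_j/n\to\tau$. The hole of a check $(i,j)$ is then longer than $g$, and its whole length is less than $2n+g$, both by a margin proportional to $n$. So for some fixed $0<\eta<\tau/2$ and all large $k$, there are at least $\eta n$ consecutive values of $i$ for which $I_{(i,j)}\subset\Lambda^-$ and $J_{(i,j)}\subset\Lambda^+$. Select $R=\lfloor\eta n/q_j\rfloor$ of them, in a progression of step $q_j$.

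The selected checks have disjoint sets $M_\gamma$. So they are marked independently, each with probability
$$
p=4^{-4q_j}\ge2^{-32}n_j^{-4/5}.
$$
The marked ones are active, because $v\equiv0$ in $\bx$. Their values are determined by the two strings, and on $E_k$ all these values are zero.

Now condition on $r$. The left end $i$ of a marked selected check does not belong to $M_{\gamma'}$ for any other marked check $\gamma'$. By Lemma \ref{dens}, the density of $\nu$ on $\Lambda^-$ therefore does not depend on $u_i$. These bits $u_i$ are thus independent and uniform given all other variables, and so are the values of the marked selected checks. For large $k$ we get
$$
\P(E_k)\le(1-p/2)^R\le\exp(-n^{1/6}).
$$
Hence almost surely only finitely many $E_k$ occur.

If $T^{(2)}_N=k\le(1+\theta')N$, then $N\ge\lceil k/(1+\theta')\rceil$, so $E_k$ occurs. Also $T^{(2)}_N\to\infty$ by (a) and Theorem \ref{dich}. Therefore $\liminf T^{(2)}_N/N\ge1+\theta'$. Letting $\theta'\uparrow\theta$ and using (c), we obtain (d).
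\end{proof}

\subsection*{Slowing down the process}

To reach prescribed parameters we must stretch time without spoiling the mixing rate. Holroyd and Liggett \cite{HL} proved that every topologically mixing shift of finite type carries a stationary finitely dependent process. Here finitely dependent means that sets of sites at distance greater than some constant are independent. We apply this to the binary sequences whose successive ones are at distance $L$ or $L+1$. We obtain a stationary, finitely dependent random set $\Pi\subset\Z$ with these spacings.

\begin{proof}[Proof of Theorem \ref{opt}]
Fix $0<\theta<(h_0+2d_0)/(2c_0)$ and let $L$ be large. Take $\mu,\nu$ from Theorem \ref{constr}, with $d=Ld_0$ and with $m$ the largest integer such that $(m+1)\log2+C\le Lh_0$. Write a realization of $\mu$, independent of $\Pi$, on the successive points of $\Pi$, with its symbol of index $0$ at the first non-negative point. Write a blank at all other sites. This defines a stationary measure $\mu'$. Define $\nu'$ from $\nu$ in the same way.

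An interval of length $n$ contains between $\lfloor n/(L+1)\rfloor$ and $n/L+1$ points of $\Pi$, which form $O(2^{n/L})$ possible patterns. By Theorem \ref{constr}(a),
$$
0<\frac{h(\mu)}{L+1}\le h(\mu')\le\frac{h(\mu)+\log2}{L}\le h_0,\qquad d(\mu',\nu')\le\frac dL=d_0.
$$

Let $A$ depend on $(-\infty,0)$ and $B$ on $[g,\infty)$. By the stationarity of $\nu$, their conditional probabilities given $\Pi$ depend only on $\Pi\cap(-\infty,0)$ and $\Pi\cap[g,\infty)$ respectively. For large $g$ these are independent. Given $\Pi$, the two events concern parts of the $\nu$-realization separated by at least $\lfloor g/(L+1)\rfloor$ symbols. So $\alpha_{\nu'}(g)\le\alpha_\nu(\lfloor g/(L+1)\rfloor)$ for large $g$, and
$$
c(\nu')\ge\frac{c(\nu)}{L+1}\ge\frac{L(h_0+2d_0)-2C-2\log2}{2\theta(L+1)}\ge c_0
$$
when $L$ is large. The same argument for two cylinders shows that $\mu'$ is mixing, because $\mu$ is. Thus both measures are ergodic.

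Let $\bx',\by'$ be the stretched versions of $\bx,\by$, and put $n'=\lfloor n/(L+1)\rfloor$. Take a path of length $k$ between their $n$-strings and erase the blanks. We get a path of length at most $k/L+1$ from $y_0^{n'-1}$ to $x_0^{n'-1}$. Its length is not zero once these two strings differ, which almost surely holds for large $n$. Hence $\T(\bx',\by')\ge L\,(T^{(2)}_{n'}(\bx,\by)-1)$, and
$$
\liminf_{n\to\infty}\frac{\T(\bx',\by')}{n}\ge\frac{L}{L+1}(1+\theta).
$$
It remains to take $\theta$ close to $(h_0+2d_0)/(2c_0)$ and then $L$ large.
\end{proof}

\section{Large deviations}

We now consider the probability of an unusually short path. Following \cite{AL}, let $\mathcal R=\lim_k-\frac1k\log\E_{\mu,\nu}(k)$ when this limit exists in $[0,\infty]$, and let
$$
\psi^+_{\nu,g}(i,j)=\sup\frac{\nu(\xi\cap\sigma^{-(i+g)}\zeta)}{\nu(\xi)\nu(\zeta)},
$$
the supremum being over admissible $\xi\in\chi^i$ and $\zeta\in\chi^j$. By \cite[Theorem 2.1]{AL}, $\mathcal R$ exists if there are $g$ and $\eta>0$ such that, for both measures,
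\begin{equation}\label{reg}
\log\psi^+_g(i,j)=O\big((i+j)/[\log(i+j)]^{1+\eta}\big).
\end{equation}
If in addition $\nu$ has complete grammar, then $\P(\T<(1-\epsilon)n)$ has exponential rate $\epsilon\mathcal R$ \cite[Section 4]{AL}. For a single measure, nothing has to be assumed about the grammar.

\begin{theorem}\label{ld}
Let $\mu=\nu$. Suppose that $\mathcal R$ exists and that $\log\psi^+_{\nu,g}(i,j)=o(i+j)$ for some $g$; both hold under \eqref{reg}. Then, for $0<\epsilon<1$,
$$
\lim_{n\to\infty}-\frac1n\log\P\big(\T<(1-\epsilon)n\big)=\epsilon\mathcal R.
$$
\end{theorem}

\begin{proof}
Write $\E=\E_{\nu,\nu}$ and $k=\lfloor\epsilon n\rfloor+1$. The event in question is $\{\T\le n-k\}$. As in \cite{AL}, it forces an overlap of length at least $k$, so its probability is at most $n\E(k)$. It remains to prove a lower bound when $\mathcal R<\infty$.

For $\omega\in\chi^k$, let $\omega^\circ$ be $\omega$ without its first $g$ and last $g$ symbols. Using the hypothesis twice, we find $C_n=e^{o(n)}$ such that
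$$
\nu(\xi\omega\zeta)\le C_n\,\nu(\xi)\nu(\omega^\circ)\nu(\zeta)\qquad\text{for all }\xi,\zeta\in\chi^{n-k}.
$$
Put $\delta=\E(k)/(2\E(k-2g))$, which is $e^{-o(n)}$. Call $\omega$ \emph{good} if $\nu(\omega)\ge\delta\nu(\omega^\circ)$. The other strings contribute at most $\delta\sum_\omega\nu(\omega)\nu(\omega^\circ)=\E(k)/2$ to $\E(k)$.

Fix a good $\omega$. The pairs $(\xi,\zeta)$ with $\nu(\xi\omega)<\nu(\xi)\nu(\omega)/4$ contribute at most $\nu(\omega)/4$ to $\sum_{\xi,\zeta}\nu(\xi\omega\zeta)=\nu(\omega)$. So do those with $\nu(\omega\zeta)<\nu(\omega)\nu(\zeta)/4$. The remaining pairs contribute at least $\nu(\omega)/2$, and they satisfy
$$
\nu(\xi\omega)\nu(\omega\zeta)\ge\frac{\nu(\omega)^2\nu(\xi)\nu(\zeta)}{16}\ge\frac{\delta\,\nu(\omega)}{16C_n}\,\nu(\xi\omega\zeta).
$$
An admissible string $\xi\omega\zeta$ is a path of length $n-k$ from $\xi\omega$ to $\omega\zeta$. Therefore
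$$
\P(\T\le n-k)\ge\sum_{\nu(\xi\omega\zeta)>0}\nu(\xi\omega)\nu(\omega\zeta)\ge\frac{\delta}{32C_n}\sum_{\omega\text{ good}}\nu(\omega)^2\ge\frac{\delta\,\E(k)}{64C_n}.
$$
The last expression is $e^{-n\epsilon\mathcal R+o(n)}$.
\end{proof}

\begin{example}
The theorem fails for $\mu\ne\nu$, even with $\psi_0^+$ bounded. Consider the stationary Markov chain on $\{\mathtt a_1,\mathtt a_2,\mathtt b,\mathtt c\}$ with transition matrix
$$
\begin{pmatrix}9/10&0&1/10&0\\0&1/2&0&1/2\\1/2&0&0&1/2\\0&1/3&1/3&1/3\end{pmatrix}.
$$
Let $\nu$ be its image when $\mathtt a_1$ and $\mathtt a_2$ are merged into one letter $\mathtt a$. Let $\mu$ be i.i.d.\ uniform on $\{\mathtt a,\mathtt c\}$. All strings over $\{\mathtt a,\mathtt c\}$ are admissible, and $\psi^+_{\nu,0}$ is bounded by the inverse of the least stationary probability.

Along a $k$-string over $\{\mathtt a,\mathtt c\}$, the chain stays either in $\mathtt a_1$ or in $\{\mathtt a_2,\mathtt c\}$. These events have probabilities of order $(9/10)^k$ and $(5/6)^k$. Hence $\mathcal R=\log(20/9)$. Suppose that $\T=n-k$ with $k\ge1$, and that the chain behind $\by$ stays in $\mathtt a_1$ along the overlap. Since $\mathtt b\mathtt a^j\mathtt c$ is not admissible for $j\ge1$, one of the two strings must be $\mathtt a^n$. So
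$$
\P(\T=n-k)=O\big((5/12)^k+2^{-n}(9/10)^k+2^{-k}(9/10)^n\big).
$$
Summing over $k>\epsilon n$ gives a decay rate strictly larger than $\epsilon\mathcal R$, for every $0<\epsilon<1$.
\end{example}

\section{Convergence in law}

Under complete grammar, \cite[Theorem 5.1]{AL} computes the limits of $\P(n-\T\ge k)$, and it is observed there that they need not define a probability law. The gap function tells exactly when they do, and it gives the limit for other grammars as well.

\begin{theorem}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that $(\mu,\nu)$ has finite overlap. If \eqref{acc} holds, then $D_\infty=\lim_nD_n$ is almost surely finite and $\T-n$ converges in law to $D_\infty$. Otherwise $\T-n\to+\infty$ in probability.
\item[(b)] Suppose that $\nu$ has complete grammar. Then $n-\T$ converges in law to a finite random variable if and only if $\T/n\to1$ almost surely. The limit is $K$.
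\end{itemize}
\end{theorem}

In particular, there is a limit law in Examples \ref{ex}(b)--(d).

\begin{proof}
Recall that $\T-n$ has the law of $D_n$. Under finite overlap, $D_n$ converges almost surely to $D_\infty\in\Z\cup\{+\infty\}$. By Lemma \ref{mono}, the indicator of $\{D_\infty=+\infty\}$ is almost surely constant. It is zero exactly when \eqref{acc} holds. This proves (a).

Under complete grammar, $-D_n=\max\{0\le k<n:y_{-k}^{-1}=x_0^{k-1}\}$, which increases to $K$. Since $\T\le n$, Theorem \ref{dich} shows that $K$ is almost surely finite if and only if $\T/n\to1$ almost surely.
\end{proof}

\begin{thebibliography}{00}

\bibitem{AL} M. Abadi and R. Lambert,
{\em From the divergence between two measures to the shortest path between two observables,}
Ergodic Theory Dynam. Systems 39 (2019), 1729--1744; arXiv:1611.01530.

\bibitem{ACS} V. Afraimovich, J.-R. Chazottes and B. Saussol,
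{\em Pointwise dimensions for Poincar\'e recurrences associated with maps and special flows,}
Discrete Contin. Dyn. Syst. 9 (2003), 263--280.

\bibitem{BC} V. Barros and A. Coutinho,
{\em Shortest distance between observed orbits in distinct dynamical systems,}
arXiv:2512.18050.

\bibitem{BLR} V. Barros, L. Liao and J. Rousseau,
{\em On the shortest distance between orbits and the longest common substring problem,}
Adv. Math. 344 (2019), 311--339.

\bibitem{Br83} R. C. Bradley,
{\em Approximation theorems for strongly mixing random variables,}
Michigan Math. J. 30 (1983), 69--81.

\bibitem{Br86} R. C. Bradley,
{\em A bilaterally deterministic $\rho$-mixing stationary random sequence,}
Trans. Amer. Math. Soc. 294 (1986), 233--241.

\bibitem{BDS} R. M. Burton, M. Denker and M. Smorodinsky,
{\em Finite state bilaterally deterministic strongly mixing processes,}
Israel J. Math. 95 (1996), 115--133.

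\bibitem{CG} B. Chor and O. Goldreich,
{\em Unbiased bits from sources of weak randomness and probabilistic communication complexity,}
SIAM J. Comput. 17 (1988), 230--261.

\bibitem{HY} N. Haydn and F. Yang,
{\em Entry times distribution for mixing systems,}
J. Stat. Phys. 163 (2016), 374--392.

\bibitem{HL} A. E. Holroyd and T. M. Liggett,
{\em Finitely dependent coloring,}
Forum Math. Pi 4 (2016), e9.

\bibitem{MS} K. Marton and P. Shields,
{\em Almost-sure waiting time results for weak and very weak Bernoulli processes,}
Ergodic Theory Dynam. Systems 15 (1995), 951--960.

\bibitem{OB} G. L. O'Brien,
{\em The occurrence of large values in stationary sequences,}
Z. Wahrsch. Verw. Gebiete 61 (1982), 347--353.

\bibitem{OT} K. Oliveira and X. Tian,
{\em Non-uniform hyperbolicity and non-uniform specification,}
Trans. Amer. Math. Soc. 365 (2013), 4371--4392.

\bibitem{STV} B. Saussol, S. Troubetzkoy and S. Vaienti,
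{\em Recurrence, dimensions and Lyapunov exponents,}
J. Stat. Phys. 106 (2002), 623--634.

\bibitem{Shi} P. Shields,
{\em Waiting times: positive and negative results on the Wyner--Ziv problem,}
J. Theoret. Probab. 6 (1993), 499--519.

\bibitem{ShiB} P. Shields,
{\em The Ergodic Theory of Discrete Sample Paths,}
Graduate Studies in Mathematics 13, Amer. Math. Soc., 1996.

\bibitem{Tan} D. Tanny,
{\em A zero-one law for stationary sequences,}
Z. Wahrsch. Verw. Gebiete 30 (1974), 139--148.

\end{thebibliography}
\end{document}
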